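\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[T1]{fontenc}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{obs}{Observation}

\title{On deleting directed paths without losing connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mader conjectured that every $k$-connected digraph with all indegrees and outdegrees at least $2k+m-1$ has a directed path on $m$ vertices whose deletion leaves a $k$-connected digraph \cite{MaderTrees}. This was known for $m=1$ and for $(k,m)=(1,2)$. We use convex embeddings, which extend $s-t$ numberings to higher connectivity, to show that a degree threshold exists for all $k$ and $m$, and that it is $O(km(k+m))$. For $k=1$ and every $m$, we prove the conjecture with its exact bound. We also determine the connected digraphs which can play the role of the path when the degrees are large enough. They form a proper subclass of the oriented trees. The exact bound remains open when $k\ge 2$ and $m\ge 2$.
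\end{abstract}

\section{Introduction}

A set $P$ of vertices of a $k$-connected digraph $D$ is \emph{removable} if $D-P$ is still $k$-connected. Let $\delta(D)$ be the minimum of all indegrees and outdegrees of $D$, and call \emph{$m$-path} a directed path on $m$ vertices. Our subject is the following problem, posed in \cite{MaderTrees}:

\vspace{12pt}
\noindent\textbf{Mader's Conjecture}: Every $k$-connected digraph $D$ with $\delta(D)\ge 2k+m-1$ has a removable $m$-path.
\vspace{12pt}

For $k=1$, this is a question about spanning directed trees. A vertex other than a fixed root is removable exactly when it is a leaf of some outbranching and of some inbranching. The conjecture asks for a whole path which can be pruned from both.

For undirected graphs the corresponding problem is solved. Chartrand, Kaugars and Lick \cite{CKL} showed that minimum degree $\lfloor 3k/2\rfloor$ forces a removable vertex, and Mader \cite{MaderPaths} showed that $\lfloor 3k/2\rfloor+m-1$ forces a removable path on $m$ vertices. Mader also proved that minimum degree $O((k+m)^2)$ forces a removable copy of any given tree on $m$ vertices \cite{MaderTrees}. Sharper bounds for trees are still being studied, see for instance \cite{DT}, \cite{HL} and \cite{MLZH}.

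Much less is known for digraphs. The case $m=1$ of the conjecture is a theorem of Mader \cite{Mader91}, who also noted the case $(k,m)=(1,2)$ in \cite{MaderTrees}. Tian, Lai, Xu and Meng \cite{TLXM} proved the analogue for $k=1$ in which the path is replaced by certain oriented stars and double stars. To our knowledge no other case of the conjecture has been proved, and it was not known whether the statement holds with some function of $k$ and $m$ in place of $2k+m-1$.

\vspace{12pt}

Our starting point is an idea of Daligault and Thomass\'e \cite{DaTh}, who used it to find outbranchings with many leaves. They place the vertices of a 2-connected rooted digraph on a line, according to a rooted version of the $s-t$ numberings of \cite{LEC} and \cite{CR}. They then delete all in-arcs of each vertex except one from each side. The positions still certify connectivity, and a counting argument on the remaining arcs yields many leaves. We prune a convex embedding \cite{LLW}, \cite{CR} in the same spirit, but we preserve the positions of a small set of terminals instead of all positions. The number of arcs we must protect then depends on the number of terminals, and not on the size of the digraph.

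\vspace{12pt}

The pruning argument is in Section~\ref{sembed}. In Section~\ref{spockets} we choose the terminals, together with the regions in which we look for removable sets. In Section~\ref{sthreshold} we prove that $\delta(D)\ge (k+3)(m+3)(2k+m)+m-1$ forces a removable $m$-path, and we characterize the connected digraphs for which such a threshold exists. Section~\ref{sstrong}, which can be read on its own, proves Mader's Conjecture for $k=1$.

\section{Convex Embeddings}\label{sembed}

Digraphs are finite and have no loops or parallel arcs, but may have 2-circuits. All paths are directed. We write $V$ for the vertex set of $D$. For $Z\subseteq V$, we denote by $N^-(Z)$ the set of vertices outside $Z$ which have an outneighbour in $Z$, and we call them the \emph{in-neighbours} of $Z$. The set $N^+(Z)$ of \emph{outneighbours} of $Z$ is defined symmetrically. The digraph $D$ is \emph{$k$-connected} if $|V|>k$ and $D-T$ is strongly connected whenever $|T|<k$. By Menger's theorem, any two $k$-subsets of $V$ are then joined by $k$ disjoint paths. Likewise, if $|X|\ge k$ and $r\notin X$, there are $k$ paths from $X$ to $r$ which pairwise share only $r$ and which meet $X$ only in their first vertex.

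We denote the identity matrix by $I$ and the all-ones vector by $\mathbf 1$.

\begin{obs}\label{inverse}
Let $A$ be a nonnegative square matrix. If a nonnegative vector $h$ satisfies $h\ge \mathbf 1+Ah$, then $I-A$ is invertible and its inverse is nonnegative.
\end{obs}

Indeed, $h\ge (I+A+\dots+A^j)\mathbf 1$ for every $j$, so the series $\sum_j A^j$ converges.

Let $D$ be $k$-connected, and fix a set $R=\{r_1,\dots,r_k\}$ of $k$ vertices, the \emph{roots}. Let $e_1,\dots,e_{k+1}$ be the standard basis of $\mathbb R^{k+1}$. Given weights $w$ on the arcs, consider the following system, whose unknowns are vectors $y_v\in\mathbb R^{k+1}$:
\begin{equation}\label{system}
y_{r_i}=e_i\quad (1\le i\le k),\qquad\quad y_v=e_{k+1}+\sum_{u\in N^-(v)}w(u,v)\,y_u\quad (v\notin R).
\end{equation}
We write $y_v=(x_v,h_v)$, where $x_v\in\mathbb R^k$ is the \emph{position} of $v$ and $h_v\in\mathbb R$ is its \emph{height}.

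The next lemma is a form of the convex embedding theorem of Linial, Lov\'asz and Wigderson \cite{LLW} and of Cheriyan and Reif \cite{CR}. We include its short proof.

\begin{lemma}\label{embed}
There are positive weights for which (\ref{system}) has a nonnegative solution in which the positions of any $k$ vertices are linearly independent.
\end{lemma}
\emph{Proof}: Regard the weights as variables. The determinant of the system is a nonzero polynomial, as one sees at $w=0$. Hence for every $k$-set $K$, the determinant $\Delta_K$ of the positions of the vertices of $K$ is a rational function of $w$. Take $k$ disjoint paths from $R$ to $K$, and give weight 1 to their arcs and weight 0 to all other arcs. For these weights the system is nonsingular and $\Delta_K=\pm1$. So no $\Delta_K$ vanishes identically, and we can choose weights in $(0,\frac{1}{2|V|})$ for which every $\Delta_K$ is nonzero. The solution is nonnegative by Observation~\ref{inverse}, applied with $h=2\cdot\mathbf 1$. $\square$\\

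If the positions are scaled to have coordinate sum 1, every vertex outside $R$ lies in the convex hull of its in-neighbours. For $k=2$ they lie on a segment, and we recover the numbering used in \cite{DaTh}. The heights will ensure that, after pruning, no set of vertices supports itself.

Here is the pruning step:

\begin{lemma}\label{prune}
Let $R\subseteq Q\subseteq V$, and let $X_1,\dots,X_n$ be disjoint sets of vertices with $N^-(X_i)\subseteq Q$ for every $i$. There exists a set $C$ of at most $(k+2)|Q|$ vertices with the following property. For every $i$, every set $Z$ which is disjoint from $R\cup X_i$ and contains at least $k$ vertices of $Q$ has at least $k$ in-neighbours outside $X_i-C$.
\end{lemma}
\emph{Proof}: Let $w$ and $y$ be given by Lemma~\ref{embed}. Let $L=Q\cup X_1\cup\dots\cup X_n$ and $M=V-L$. Let $F$ be the set of arcs which go from $X_i-Q$ to $V-X_i$ for some $i$. Since $N^-(X_j)\subseteq Q$, no arc of $F$ has its head in a set $X_j$.

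Consider nonnegative weights $w'$ which agree with $w$ outside $F$. Set $y'_v=y_v$ for $v\in L$, and define $y'$ on $M$ by the equations (\ref{system}) of the vertices of $M$, with weights $w'$. The arcs with both ends in $M$ keep their weights. So Observation~\ref{inverse}, applied to the original heights on $M$, shows that $y'$ is well defined and nonnegative. Moreover, the arcs of $F$ have their tails in $L$, so $y'$ is an affine function of the weights $w'$ on $F$.

The pair $(w',y')$ satisfies the equations of the roots and of the vertices of $M$. It also satisfies those of the vertices of $X_i-Q$, since their in-arcs keep their weights and their in-neighbours lie in $L$. What remains is a system of $(k+1)|Q-R|$ affine equations in the weights on $F$. It has a nonnegative solution, namely $w$. Hence it has a basic nonnegative solution $w'$, in which at most $(k+1)|Q|$ arcs of $F$ have positive weight. Let $C$ consist of $Q$ and the tails of these arcs. We write $y'_v=(x'_v,h'_v)$.

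Let $i$ and $Z$ be as in the statement. Let $N$ be the set of vertices outside $Z$ which send an arc of positive weight $w'$ to $Z$. Let $A$ be the matrix of the weights $w'$ inside $Z$, with rows indexed by heads. As $Z$ contains no root, the heights on $Z$ satisfy $h'\ge\mathbf 1+Ah'$. By Observation~\ref{inverse} we can solve the equations of $Z$, and this expresses each $x'_z$, $z\in Z$, as a linear combination of the vectors $x'_u$, $u\in N$. The $k$ vertices of $Q$ in $Z$ have kept their positions, which are linearly independent. Therefore $|N|\ge k$.

Finally, a vertex of $N\cap X_i$ is either in $Q$ or the tail of an arc of $F$ of positive weight. In both cases it belongs to $C$. $\square$

\section{Pockets and Cores}\label{spockets}

In this section $k$ and $m$ are positive integers, and $D$ is a $k$-connected digraph with $\delta(D)\ge 2k+m-1$. We set
\[b=2k+m-2.\]

Let $P$ be a set of at most $m$ vertices. A \emph{split} of $D-P$ is a partition $(W,T,Z)$ of $V-P$ such that $|T|<k$, the sets $W$ and $Z$ are nonempty, and no arc goes from $W$ to $Z$. Since $|V-P|>k$, the set $P$ is removable if and only if $D-P$ has no split. In a split, both $N^+(W)$ and $N^-(Z)$ lie in $T\cup P$, which has size at most $k+m-1$. The degree condition gives:

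\begin{obs}\label{large}
A nonempty set with at most $k+m-1$ in-neighbours, or with at most $k+m-1$ outneighbours, has more than $k$ vertices.
\end{obs}

A nonempty set $B$ is an \emph{in-pocket} if $|N^-(B)|\le b$, and an \emph{out-pocket} if $|N^+(B)|\le b$. A \emph{pocket} is a set of either type. It is \emph{minimal} if none of its proper subsets is a pocket of either type. Note that $V$ is a pocket.

Let $B_1,\dots,B_t$ be a maximal family of pairwise disjoint minimal pockets. Fix a type for each $B_i$, and let $S_i$ be $N^-(B_i)$ or $N^+(B_i)$ according to this type. Let $Q_0$ consist of the sets $S_i$ and of one vertex from each $B_i$. Thus $|Q_0|\le t(b+1)$.

\begin{lemma}\label{hit}
Every nonempty set with at most $k+m-1$ in-neighbours contains at least $k$ vertices of $Q_0$.
\end{lemma}
\emph{Proof}: We first show that $Q_0$ meets every pocket. If not, some minimal pocket $Z$ avoids $Q_0$. By symmetry we may assume that $Z$ is an in-pocket. By maximality of the family, $Z$ meets some $B_i$.

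Suppose that $B_i$ is taken as an in-pocket. As $Z$ avoids $S_i$, no arc goes from $Z-B_i$ to $B_i$. Hence $N^-(Z\cap B_i)\subseteq N^-(Z)$, and $Z\cap B_i$ is a pocket. By minimality, $Z=B_i$. Suppose now that $B_i$ is taken as an out-pocket. Then no arc goes from $B_i$ to $Z-B_i$, so $N^-(Z-B_i)\subseteq N^-(Z)$. By minimality of $Z$ the set $Z-B_i$ is empty, and again $Z=B_i$. Both cases are impossible, since $B_i$ meets $Q_0$.

Now let $Z$ be as in the statement, and assume that $|Z\cap Q_0|\le k-1$. The set $Z-Q_0$ is nonempty by Observation~\ref{large}, and it has at most $(k+m-1)+(k-1)=b$ in-neighbours. It is thus a pocket avoiding $Q_0$, a contradiction. $\square$\\

Deleting a few vertices of a minimal pocket may still separate one part of the pocket from another. We now pass to a subset in which this cannot happen. The difficulty is to bound its number of in-neighbours, as we may have to shrink it many times. The proof uses the standard fact that a minimum cut closest to the sources can be linked from them together with one more vertex, see \cite{KW}.

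\begin{lemma}\label{core}
Let $B$ be a minimal pocket which is an in-pocket, and let $S=N^-(B)$. There exists a nonempty set $X\subseteq B$ with $|N^-(X)-S|\le mb$ such that, for every $P\subseteq X$ of size at most $m$ and every split $(W,T,Z)$ of $D-P$, the set $Z$ is disjoint from $X$.
\end{lemma}
\emph{Proof}: For $X\subseteq B$, say that a set $J\subseteq B-X$ is \emph{linked outside $X$} if there are $|J|$ disjoint paths from $S$ to $J$ whose vertices, except the first ones, lie in $B-X$. Such a set has size at most $|S|\le b$. A nonempty set $X\subseteq B$ is \emph{admissible} if $N^-(X)-S$ is covered by $m$ sets which are linked outside $X$. The set $B$ is admissible. Let $X$ be a minimal admissible set, with covering sets $J_1,\dots,J_m$. Then $|N^-(X)-S|\le mb$.

Assume that $P\subseteq X$ has size at most $m$, and that $(W,T,Z)$ is a split of $D-P$ with $Z\cap X\neq\emptyset$. We construct a smaller admissible set. Let $A=S\cap W$ and $W_0=W-(B\cup S)$. Since $W_0$ sends no arc to $B$, we have
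\begin{equation}\label{outside}
N^+(W_0)\subseteq A\cup (T-B).
\end{equation}

\emph{Step 1: $|A|>|T\cap B|$.} Suppose not. Then $A\cup(T-B)$ has size at most $|T|<k$, and by (\ref{outside}) it meets every path from $W_0$ to $Z$. So $W_0$ is empty, and $W-A\subseteq B$. As $|A|<k$, the set $W-A$ is nonempty by Observation~\ref{large}. Its outneighbours lie in $T\cup P\cup A$, which has size at most $b$. Hence $W-A$ is a pocket contained in $B-Z$, against the minimality of $B$.

\vspace{6pt}
For $U\subseteq W-W_0$, let
\[\partial U=(A-U)\cup\big((N^+(U)\cap B)-P\big).\]
Choose $U$ with $|\partial U|$ minimum and, subject to this, with $|U|$ minimum. Let $T'=\partial U$ and $P'=N^+(U)\cap P$. Note that $A\subseteq U\cup T'\subseteq W\cup T$. Since $\partial(W-W_0)\subseteq T\cap B$, we have $|T'|\le|T\cap B|<|A|$. In particular $U$ is nonempty.

\vspace{6pt}
\emph{Step 2: $P'$ is nonempty.} Otherwise, all outneighbours of the nonempty set $U\cup W_0$ lie in $T'\cup(T-B)$. This set has fewer than $k$ vertices and is disjoint from $Z$, which contradicts the $k$-connectivity of $D$.

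\vspace{6pt}
\emph{Step 3: for every $p\in P'$ there is a family $\mathcal L_p$ of $|T'|+1$ disjoint paths from $A$ to $T'\cup\{p\}$, all of whose arcs go from $U$ to $B$.} Paths with a single vertex are allowed. Let $H$ be the digraph on $U\cup T'\cup\{p\}$ formed by the arcs with tail in $U$ and head in $B$. If the family does not exist, Menger's theorem gives a set $K$ of at most $|T'|$ vertices which meets every path of $H$ from $A$ to $T'\cup\{p\}$. Let $U'$ be the set of vertices reachable from $A-K$ in $H-K$. Then $U'\subseteq U$ and $\partial U'\subseteq K$. By the choice of $U$, we get $U'=U$ and $K=T'$. But $p$ has an in-neighbour in $U$ and $p\notin K$, so $p$ is reachable from $A-K$ in $H-K$, a contradiction.

\vspace{6pt}
\emph{Step 4: the set $X'=X-(U\cup T'\cup P')$ is admissible.} It contains $Z\cap X$, so it is nonempty. Write $P'=\{p_1,\dots,p_m\}$, with repetitions if needed, and let
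\[J'_j=(J_j-U)\cup(T'\cap X)\cup\{p_j\}.\]
Let $v\in N^-(X')-S$. The outneighbours of $U$ in $B$ lie in $T'\cup P'$, so $v\notin U$. If $v\in X$, then $v\in (T'\cap X)\cup P'$. If $v\notin X$, then $v\in J_j-U$ for some $j$. Hence the sets $J'_j$ cover $N^-(X')-S$.

We now link $J'_j$ outside $X'$. Start from disjoint paths linking $J_j-U$ outside $X$. They avoid $P$, since $P\subseteq X$. Keep those which avoid $U\cup T'$. On each of the others, let $u$ be the last vertex in $U\cup T'$. If $u$ were in $U$, it would have a successor on the path, and this successor would lie in $B-P$, hence in $U\cup T'$. So $u\in T'-X$. Replace the part of the path up to $u$ by the path of $\mathcal L_{p_j}$ which ends at $u$. Finally, add the paths of $\mathcal L_{p_j}$ which end in $(T'\cap X)\cup\{p_j\}$. The paths of $\mathcal L_{p_j}$ lie in $U\cup T'\cup\{p_j\}$, and the parts we kept meet this set only in the vertices $u$. So the resulting paths are disjoint, and they link $J'_j$ outside $X'$.

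\vspace{6pt}
By Step 2, $X'$ is a proper subset of $X$. This contradicts the choice of $X$. $\square$\\

We call such a set $X$ a \emph{core} of $B$.

\section{Cubic threshold}\label{sthreshold}

Let $f(k,m)=(k+3)(m+3)(2k+m)$. Our main result provides a region in which \emph{every} small set is removable:

\begin{theorem}\label{region}
Let $D$ be a $k$-connected digraph with $\delta(D)\ge f(k,m)$. There exists a nonempty set $Y$, with at most $f(k,m)$ in-neighbours or at most $f(k,m)$ outneighbours, such that every subset of $Y$ of size at most $m$ is removable.
\end{theorem}
\emph{Proof}: Let $b$, $B_1,\dots,B_t$ and $Q_0$ be as in Section~\ref{spockets}. Reversing all arcs if necessary, we may assume that $B_1,\dots,B_n$ are taken as in-pockets, where $n\ge t/2$. Let $X_i$ be a core of $B_i$ for $i\le n$, and let $Q$ be the union of $Q_0$ and the sets $N^-(X_i)$. Then
\[|Q|\le 2n(b+1)+nmb=n\big((m+2)b+2\big).\]
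Lemma~\ref{hit} applied to $V$ gives $|Q_0|\ge k$, so we can choose a set $R\subseteq Q$ of $k$ roots. Let $C$ be given by Lemma~\ref{prune}. The cores are disjoint, so one of them, say $X$, satisfies
\[|C\cap X|\le (k+2)\big((m+2)b+2\big).\]
Since $k\le b$, we have
\begin{equation}\label{count}
(m+1)b+(k+2)\big((m+2)b+2\big)+k^2\le (k+3)(m+3)(b+2)=f(k,m).
\end{equation}
The set $X$ has at most $(m+1)b$ in-neighbours, so $|X|>f(k,m)-(m+1)b\ge|C\cap X|+k^2$.

For every root $r\notin X$, fix $k$ paths from $X$ to $r$ which pairwise share only $r$ and meet $X$ only in their first vertex. Let $Y$ be obtained from $X-C$ by deleting the first vertices of all these paths. There are at most $k^2$ of them. Thus $Y$ is nonempty, and $|N^-(Y)|\le f(k,m)$ by (\ref{count}).

Let $P\subseteq Y$ have size at most $m$, and assume that $D-P$ has a split $(W,T,Z)$. By Lemma~\ref{core}, $Z$ is disjoint from $X$. If $Z$ contains a root $r$, then the $k$ paths from $X$ to $r$ avoid $P$ and start outside $Z$. Each of them meets $T$, so $|T|\ge k$, a contradiction. Hence $Z$ is disjoint from $R\cup X$. By Lemma~\ref{hit}, it contains at least $k$ vertices of $Q$. By Lemma~\ref{prune}, it has $k$ in-neighbours outside $X-C$, hence outside $P$. They all lie in $T$, which is again a contradiction. $\square$

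\begin{coro}\label{paths}
Every $k$-connected digraph $D$ with $\delta(D)\ge f(k,m)+m-1$ has a removable $m$-path.
\end{coro}
\emph{Proof}: The digraph $D[Y]$ has minimum indegree or minimum outdegree at least $m-1$. So its longest path has at least $m$ vertices. $\square$\\

The same argument applies to other subdigraphs. Say that a digraph $F$ is \emph{forced by outdegree} if every digraph of large enough minimum outdegree contains a copy of $F$, and define \emph{forced by indegree} likewise. The vertices of an oriented tree can be assigned integer \emph{levels} so that each arc goes from a level to the next one. Hons et al.\ \cite{Hons} and Christoph and Steiner \cite{CS} proved, respectively, the necessity and the sufficiency in the following statement: a weakly connected digraph is forced by outdegree if and only if it is an oriented tree whose vertices of indegree at least 2 all have the same level.

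\begin{theorem}\label{trees}
Let $F$ be a weakly connected digraph and let $k\ge1$. The following are equivalent:
\begin{itemize}
\item[(1)] Every $k$-connected digraph $D$ with $\delta(D)$ large enough contains a copy of $F$ whose vertex set is removable.
\item[(2)] $F$ is forced by indegree and is forced by outdegree.
\item[(3)] $F$ is an oriented tree whose vertices of indegree at least 2 all have the same level, and whose vertices of outdegree at least 2 all have the same level.
\end{itemize}
\end{theorem}
\emph{Proof}: The result just quoted, applied to $F$ and to its reverse, shows that (2) and (3) are equivalent. If (2) holds, apply Theorem~\ref{region} with $m=|V(F)|$. The digraph $D[Y]$ has minimum indegree or minimum outdegree at least $\delta(D)-f(k,m)$, so it contains $F$ when $\delta(D)$ is large. This gives (1).

Assume now that (2) fails. By symmetry, $F$ is not forced by indegree. Let $d\ge|V(F)|$, and let $G$ be a digraph of minimum indegree at least $d$ with no copy of $F$. Take a complete digraph $K$ whose vertex set is partitioned into $d+2$ sets $K_i$ of size $k$. For each $i$, add a copy $G_i$ of $G$, all arcs from $K_i$ to $G_i$, and all arcs from $G_i$ to $K$. The resulting digraph $D$ is $k$-connected, and $\delta(D)\ge d$. As $F$ is weakly connected, every copy of $F$ in $D$ meets some $K_i$. After deleting this copy, both $G_i$ and $K-K_i$ still have a vertex, and every path from the latter to the former meets the fewer than $k$ remaining vertices of $K_i$. So (1) fails. $\square$\\

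In particular, Mader's theorem on removable trees has no analogue for arbitrary oriented trees. For instance, no degree condition forces a removable copy of the tree with arcs $(v_1,v_3)$, $(v_2,v_3)$, $(v_3,v_5)$ and $(v_4,v_5)$, even for $k=1$.

\section{Strongly connected digraphs}\label{sstrong}

For $k=1$, the part of the digraph that we keep can be grown one path at a time, and this gives the exact bound. We first treat reachability in one direction. As in the undirected case \cite{MaderPaths}, we slide the path into the part which it cuts off.

\begin{lemma}\label{slide}
Let $G$ be a digraph containing an $m$-path, and let $A\subseteq V(G)$. Assume that every vertex is reachable from $A$, and that every vertex outside $A$ has indegree at least $m$. Then $G$ has an $m$-path $P$ such that every vertex of $G-P$ is reachable from $A-P$ in $G-P$.
\end{lemma}
\emph{Proof}: Let $K$ be a minimal set of vertices such that $G[K]$ contains an $m$-path and every vertex of $G-K$ is reachable from $A-K$ in $G-K$. It exists, since $V(G)$ has both properties. It suffices to show that $|K|=m$.

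Let $A'$ be the set of vertices of $K$ which belong to $A$ or have an in-neighbour outside $K$. This set is nonempty, as $K$ is reachable from $A$. By minimality of $K$, every $m$-path of $G[K]$ contains $A'$. Fix $a\in A'$, and choose an $m$-path $P=(p_1,\dots,p_m)$ of $G[K]$ in which $a$ appears as early as possible.

Assume that $K-P$ is nonempty, and let $(u_1,\dots,u_d)$ be a longest path of $G[K-P]$. It avoids $a$, so $d<m$. As $u_1\notin A'$, the vertex $u_1$ has at least $m$ in-neighbours in $K$. At most $d-1$ of them are in $K-P$. Hence $u_1$ has an in-neighbour $p_j$ with $j\ge m-d+1\ge2$. The path $(p_2,\dots,p_j,u_1,\dots,u_d)$ has at least $m$ vertices. Its first $m$ vertices form an $m$-path of $G[K]$ in which $a$ is either absent or earlier than in $P$, a contradiction. $\square$

\begin{theorem}\label{strong}
Every strongly connected digraph $D$ with $\delta(D)\ge m+1$ has an $m$-path $P$ such that $D-P$ is strongly connected and has at least two vertices.
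\end{theorem}
\emph{Proof}: Let $K$ be a minimal proper subset of $V$ such that $D[K]$ contains an $m$-path and $D-K$ is strongly connected. Here a single vertex counts as strongly connected, so the complement of any vertex has both properties. A vertex of $K$ is an \emph{entry} if it has an in-neighbour outside $K$, and an \emph{exit} if it has an outneighbour outside $K$. Let $A$ be the set of entries. Every vertex of $K$ is reachable from $A$ in $D[K]$.

We claim that every exit $y$ lies on every $m$-path of $D[K]$. Suppose instead that $D[K-y]$ contains an $m$-path. We find in $D[K]$ an $m$-path $P$ and a path $L$ from $A$ to $y$ which are disjoint. Let $Z$ be the set of vertices of $D[K-y]$ which are not reachable from $A-y$ in this digraph.
\begin{itemize}
\item If $Z$ is nonempty, then $N^-(Z)\subseteq\{y\}$. So $D[Z]$ has minimum indegree at least $m$ and contains an $m$-path $P$. Any path $L$ from $A$ to $y$ in $D[K]$ avoids $Z$.
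\item If $Z$ is empty, then Lemma~\ref{slide} applies to $D[K-y]$ and $A-y$, and gives an $m$-path $P$. Since $y$ has indegree at least $m+1$, it has an in-neighbour outside $P$. Either $y$ is an entry, or this in-neighbour is reachable from $A$ in $D[K-y]-P$. In both cases $L$ exists.
\end{itemize}
Adding $L$ to $D-K$ preserves strong connectivity, and $P$ lies in $K-L$. This contradicts the minimality of $K$ and proves the claim.

Reversing all arcs, we see that every entry also lies on every $m$-path of $D[K]$. Now apply Lemma~\ref{slide} to $D[K]$ and $A$. The resulting path $P$ contains $A$, yet every vertex of $K-P$ is reachable from $A-P$. Therefore $K-P$ is empty, and $D-P$ is strongly connected. It has at least two vertices because $|V|\ge m+2$. $\square$\\

The complete digraph on $m+1$ vertices shows that the bound in this statement cannot be lowered.

\section{Conclusion}

Large degrees force a removable $m$-path in a $k$-connected digraph for all $k$ and $m$, and for $k=1$ the threshold is the one Mader predicted. Theorem~\ref{trees} settles which connected digraphs can replace the path. We have not obtained the conjectured value $2k+m-1$ when $k\ge2$ and $m\ge2$. Our bound is the size $b=2k+m-2$ of a pocket boundary, multiplied by a factor of order $m$ in Lemma~\ref{core} and by a factor of order $k$ in Lemma~\ref{prune}. Removing the first factor would give a threshold linear in $m$ for each fixed $k$. It would also be interesting to know whether Theorem~\ref{region}, in which all small subsets of a region are removable, holds with a bound linear in $k+m$.

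\end{document}
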